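# Energy and type of Hamiltonian stationary tori in the complex projective plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Lagrangian surface in $\mathbb CP^2$ is Hamiltonian stationary when its area is critical under Hamiltonian deformations, or equivalently when its Lagrangian angle $\beta$ is harmonic. Hélein and Romon [HR] (see also [Ma]) proved that every such torus is of finite type: it is generated by a polynomial Killing field of some degree $4p+2$. We call the least possible $p$ the *type* of the torus. Their compactness argument gives no geometric control of $p$.

The polynomial Killing fields define an algebraic curve, whose arithmetic genus $g$ is the *spectral genus* [McI, HM]. Minimal Lagrangian tori exist for every even $g$ [CM]. For non-minimal tori, existence with $g\ge4$ was left open in [HM].

The only estimates of $g$ that we know of are due to Haskins [Has] and concern the minimal case. He showed that the link of a special Lagrangian $T^2$-cone with $g\geq 6$ has area greater than $\pi g/6$. He conjectured that the area, the Legendrian index and the stability index grow quadratically with $g$, as the area does for minimal tori in $S^3$ [FLPP].

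We measure a torus by the energy of [MMZ],
$$E=\mathrm{Area}+\tfrac18\int|\nabla\beta|^2\,dA .$$
This is half the Montiel–Urbano functional, which the Clifford torus minimizes among Lagrangian tori [WXZ]. The paper has three purposes.

* We make the finite type theorem effective (Theorem 4.1). Every Hamiltonian stationary Lagrangian torus satisfies
$$p\le\sqrt{E/\pi+1}+\tfrac32,\qquad E\ge\tfrac{\pi}{16}(g-2)(g+6).$$
The spectral curve may be singular or reducible.
* For minimal tori we prove $\mathrm{Area}\ge2\pi\lfloor g^2/16\rfloor$, and deduce Haskins' conjecture (Corollary 4.6).
* We show that the leading constants $\pi/16$ and $\pi/8$ are both optimal, and that so is the order $\sqrt E$ in the bound for $p$ (Theorem 5.1). In particular we obtain immersed non-minimal tori of arbitrarily large spectral genus.

We do not determine the lower order terms, nor the best coefficient of $\sqrt E$ in the bound for $p$.

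The lower bound adapts the quaternionic Plücker formula with monodromy [FLPP, BLPP], together with the usual count for the vanishing order of a tau function [SW]. The new step is to apply them to a specially chosen line bundle on the spectral curve. The examples use Baker–Akhiezer functions as in [VN, Mi]. There the new steps are the solution of the closing conditions at nearly minimal energy and the exclusion of branch points.

*Notations.* The holomorphic sectional curvature of $\mathbb CP^2$ is 4. We write $z=x+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $t_+=\max(t,0)$.

## 2. Geometrical description of the tori

### 2.1. Structure equations

Let $\mathbb C/\Gamma\to\mathbb CP^2$ be a conformal Hamiltonian stationary Lagrangian immersion, with metric $2e^u|dz|^2$ and Legendrian lift $\psi:\mathbb C\to S^5$. The frame $(e^{-u/2}\psi_z,e^{-u/2}\psi_{\bar z},\psi)$ is unitary. The function $b=\frac12\beta_z$ is holomorphic and periodic, hence constant. For some periodic function $q$,
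$$\begin{aligned}\psi_{zz}&=(u_z+ib)\psi_z+q\psi_{\bar z},\\ \psi_{z\bar z}&=i\bar b\psi_z+ib\psi_{\bar z}-e^u\psi,\\ \psi_{\bar z\bar z}&=(u_{\bar z}+i\bar b)\psi_{\bar z}-\bar q\psi_z.\end{aligned}\tag{1}$$
With $V=e^u+|b|^2$, the compatibility conditions are
$$u_{z\bar z}+V=|q|^2,\qquad q_{\bar z}+qu_{\bar z}+ibu_z=0.\tag2$$
Hence
$$E=2\int_{\mathbb C/\Gamma}V\,dx\,dy=2\int_{\mathbb C/\Gamma}|q|^2\,dx\,dy.\tag3$$
If $b=0$, then $qe^u$ is a nonzero constant. We write $V_0$ for the mean of $V$.

### 2.2. The associated linear system

Conditions (2) are unchanged when $(b,q,\bar b,\bar q)$ is replaced by $(\zeta b,\zeta q,\bar b/\zeta,\bar q/\zeta)$. Make this replacement in (1) and put $\psi=e^{i(\zeta bz+\bar b\bar z/\zeta)}\phi$. We get, for every $\zeta\in\mathbb C^*$, the compatible system
$$\begin{aligned}\phi_{zz}&=u_z\phi_z+i\bar bq\phi+\zeta\chi,& \chi&:=q\phi_{\bar z}-ib(\phi_z-u_z\phi),\\ \phi_{z\bar z}&=-V\phi,\\ \phi_{\bar z\bar z}&=u_{\bar z}\phi_{\bar z}-ib\bar q\phi-\zeta^{-1}\tilde\chi,\quad& \tilde\chi&:=\bar q\phi_z+i\bar b(\phi_{\bar z}-u_{\bar z}\phi).\end{aligned}\tag4$$
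Differentiating $\chi$ and using (2) gives
$$\bar\partial\chi=-\zeta^{-1}q\,\tilde\chi.\tag5$$

For $\mathbf y={}^t(\phi,\phi_z,\phi_{\bar z})$ the system reads $\partial\mathbf y=(\zeta\Phi+B)\mathbf y$, $\bar\partial\mathbf y=(\zeta^{-1}\Psi+B')\mathbf y$. Let $F(z,\zeta)$ be its fundamental solution with $F(0,\zeta)=1$, and let $M_\gamma=F(\gamma,\cdot)$ for $\gamma\in\Gamma$. When $|\zeta|=1$ this holonomy is conjugate to a unitary one.

A *row* is an expression $f_0\phi+f_1\phi_z+f_2\phi_{\bar z}$ whose coefficients depend on $(z,\zeta)$. Rows are differentiated by means of (4). Let $\iota$ be the antilinear involution of rows that fixes $\phi$, exchanges $\phi_z$ and $\phi_{\bar z}$, and sends $\zeta$ to $-1/\zeta$. It exchanges $\partial$ with $\bar\partial$, and $\chi$ with $\tilde\chi$.

A *Killing field* is a matrix $\xi(z,\zeta)$ that maps solutions to solutions. It is *polynomial* if it is a Laurent polynomial in $\zeta$ of bounded degree.

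### 2.3. The type

In [HR] the same family is written $A_\lambda=\lambda^{-2}A_2'+\lambda^{-1}A_{-1}+A_0+\lambda A_1+\lambda^2A_2''$, with $\zeta=\lambda^{-2}$. It is twisted by an automorphism $\tau$ of order four. Up to transposition and a constant change of basis, it is the system satisfied by
$$w=(\lambda e^{-u/2}\psi_z,\ \lambda^{-1}e^{-u/2}\psi_{\bar z},\ \psi).$$
Apart from the scalar exponential we have $w=S\mathbf y$. The powers of $\lambda$ lie in $[-1,1]$ for $S$ and in $[-2,2]$ for $S^{-1}$. Also $S(-\lambda)=\mathrm{diag}(-1,-1,1)S(\lambda)$, so twisted Killing fields of $A_\lambda$ give Killing fields of (4).

**Definition 2.1.** The *type* is the least $p$ for which $A_\lambda$ has a real twisted polynomial Killing field whose lowest terms are $\lambda^{-4p}\big(\lambda^{-2}A_2'(\partial_z)+\lambda^{-1}A_{-1}(\partial_z)\big)$.

By [HR, §3.3], such a field makes the torus of finite type in their sense, with the same $p$.

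## 3. The spectral curve

### 3.1. Formal splitting at $\zeta=\infty$

If the leading coefficient of the $\partial$-equation is semisimple with constant eigenvalues, then a periodic formal gauge transformation splits the system along its eigenspaces. The off-diagonal terms of the $\partial$-equation are removed order by order, and those of the $\bar\partial$-equation then vanish by flatness (see [BFPP] and [HR, §4.1]). There are two cases.

* If $b\ne0$, then $\Phi$ has rank one and trace $-ib$. The system splits over $\mathbb C[[\zeta^{-1}]]$ into a line $\ell$, on which $\partial=-ib\zeta+O(1)$, and a plane, on which $\partial=O(1)$. Let $\Pi$ be the projection on $\ell$ and put $Y=ib\zeta(1-\Pi)$.
* If $b=0$, put $\kappa^3=-qe^u\zeta$ and use the frame $(\phi,\kappa^{-1}\phi_z,\kappa\phi_{\bar z})$. The system splits into three lines, on which $\partial=\omega\kappa+O(1)$ with $\omega^3=1$. Let $\ell$ be the line $\omega=1$, and let $Y$ act by $\omega\kappa$ on each line.

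In both cases $\bar\partial=O(1)$, and $Y=\sum Y_j\zeta^j$ is a periodic formal Killing field. Every formal Killing field is block diagonal, as one sees from the leading term of its off-diagonal part.

### 3.2. The algebra of Killing fields

**Lemma 3.1.** *There is a periodic polynomial Killing field $\xi$ with generically distinct eigenvalues. Its eigenvalue on $\ell$ has degree 2 or 3 over $\mathbb C(\zeta)$. Every polynomial Killing field belongs to $\mathbb C(\zeta)[\xi]$.*

*Proof.* The existence argument is that of [BFPP]. We have
$$(\partial-\operatorname{ad}B)Y_j=[\Phi,Y_{j-1}],\qquad(\bar\partial-\operatorname{ad}B')Y_j=[\Psi,Y_{j+1}],\qquad(\partial-\operatorname{ad}B)\Psi=0.$$
So all the $Y_j$ solve the same elliptic equation $(\partial-\operatorname{ad}B)(\bar\partial-\operatorname{ad}B')\eta=[\Psi,[\Phi,\eta]]$ on the torus. Hence $R(\zeta)Y$ has no constant term for some polynomial $R\neq0$. Its part $\xi$ of positive degree is then a Killing field, and $\xi=RY+O(\zeta^{-1})$. The eigenvalue of $\xi$ on $\ell$ is therefore simple, and it has degree 3 if $b=0$.

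Suppose that $b\ne0$ and that this eigenvalue is rational. Then $\ell$ extends to a holomorphic family of holonomy eigenlines over $\mathbb C^*$. Write their multipliers as $\exp(l_1\gamma+l_2\bar\gamma)$. The derivative $l_2'$ is single-valued and holomorphic on $\mathbb C^*$.

For large $\zeta$, $l_1$ and $l_2$ are the means of $\partial\log\phi_z$ and of $\bar\partial\log\phi_z=-V\phi/\phi_z$ on $\ell$. Thus
$$l_1=-ib\zeta+O(1),\qquad l_2=V_0/(ib\zeta)+O(\zeta^{-2}).$$
Unitarity on $|\zeta|=1$ gives $l_2(\zeta)=-\overline{l_1(1/\bar\zeta)}$, so $l_2=-i\bar b/\zeta+O(1)$ near $0$. By Liouville's theorem $\zeta^2l_2'$ is constant. This forces $V_0=|b|^2$, which contradicts $V>|b|^2$. The degree is therefore 2 or 3, and the eigenvalues are distinct.

Any polynomial Killing field preserves $\ell$ and the dual line. It then preserves their Galois conjugates, hence all three eigenlines of $\xi$. So it is a combination of $1,\xi,\xi^2$, with coefficients independent of $z$. ∎

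Let $\mathcal K$ be the sheaf on $\mathbb P^1$ of those elements of $\mathbb C(\zeta)[\xi]$ that are regular as matrices. This condition does not depend on $z$: use parallel transport over $\mathbb C^*$, and §3.1 at $\infty$ and, through $\iota$, at $0$.

The *spectral curve* is the reduced curve $X=\operatorname{Spec}\mathcal K$. It comes with a map $\zeta:X\to\mathbb P^1$ of degree 3, and we put $g=1-\chi(\mathcal O_X)$. This is the construction of [McI, HM], except that we allow singular points over $0$ and $\infty$, which can only increase $g$.

Let $D_0=\zeta^*0$ and $D_\infty=\zeta^*\infty$. The rows at a point $z$ form a sheaf $\mathcal L_z$ on $X$, with $\zeta_*\mathcal L_z=\mathcal O^3$. The involution $\iota$ acts on $X$ without fixed points, since it covers the antipodal map.

**Lemma 3.2.**

1. *The line $\ell$ defines a smooth point $P_\infty\le D_\infty$. Put $P_0=\iota P_\infty$ and $P=P_0+P_\infty$. If $b=0$, then $D_\infty=3P_\infty$.*
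2. *$\mathcal L_z$ is invertible near $D_0+D_\infty$. The operator $\partial$ raises the exact pole order at $P_\infty$ by one, and raises no other pole order. The same holds for $\bar\partial$ and $P_0$.*
3. *Each $M_\gamma$ is a holomorphic section of $\mathcal K$ over $\mathbb C^*$.*
4. *Either $X=X_1$ is irreducible, or $X=X_1\cup X_2$ with $X_1$ irreducible and containing $P$, and with $\zeta:X_2\cong\mathbb P^1$. The length $\delta$ of $X_1\cap X_2$ is even.*
5. *The genus $g$ is even, and $H^1(\mathcal K(t))=0$ for $t\ge g+1$.*

*Proof.* (1), (2). If $b=0$, the completion of $\mathcal K$ at $\infty$ is $\mathbb C[[\kappa^{-1}]]$. On $\ell$ the rows $\phi_{\bar z},\phi,\phi_z$ have orders $-1,0,1$ in $\kappa$, so they span a free module of rank one.

If $b\ne0$, the completion is $\mathbb C[[\zeta^{-1}]]\oplus\mathcal K'$, with $\mathcal K'$ a saturated rank two algebra of $2\times2$ matrices. Some element of $\mathcal K'$ is non-scalar modulo $\zeta^{-1}$ and so has a cyclic vector. The module is again free. The claims about $\partial$ and $\bar\partial$ restate §3.1.

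(3). $M_\gamma$ commutes with $\xi(0,\zeta)$, and $\mathcal K$ is a subbundle of the bundle of matrices.

(4). By Lemma 3.1, $P_\infty$ lies on the only component of degree at least 2. That component is preserved by $\iota$, which also acts freely on $X_1\cap X_2$.

(5). The bundle $\det\mathcal K=\mathcal O(-g-2)$ has a real structure over the antipodal map, so its degree is even. Since $X$ is reduced, $H^0(\mathcal K(-1))=0$. The three summands of $\mathcal K$ therefore have degrees between $-g-2$ and $0$. ∎

### 3.3. The genus controls the type

**Proposition 3.3.** *The type is at most $g/4+2$.*

*Proof.* We first check that $\partial-Y$ has a bounded matrix in the frame $w$, that is,
$$Y=\lambda^{-2}A_2'(\partial_z)+\lambda^{-1}A_{-1}(\partial_z)+O(1).$$
If $b\neq0$, the leading coefficient of $A_\lambda$ is $\mathrm{diag}(ib,ib,0)$ and the next one is off-diagonal. Carrying out the splitting in the frame $w$ gives the claim.

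If $b=0$, the entries of $w$ have orders $-\frac12,\frac12,0$ in $\kappa$, while $\lambda$ has order $-\frac32$. Their $\mathbb C[[\lambda]]$-span thus consists of all rows of order at most $\frac12$, and $\partial-Y$ does not raise orders.

Now let $p=\lceil(g+5)/4\rceil\le g/4+2$, so that $H^1(\mathcal K(4p-4))=0$. As $Y$ commutes with $\xi$, it is a formal meromorphic section of $\mathcal K$. So there is a polynomial Killing field $\eta$ with
$$\eta=\zeta^{2p}Y+O(\zeta^{2p-2})\ \text{ at }\infty,\qquad \eta=O(\zeta^{2-2p})\ \text{ at }0.$$
In the frame $w$ these errors become $O(\lambda^{1-4p})$ and $O(\lambda^{4p-1})$. Average $\eta_\lambda-\eta_{1/\bar\lambda}^\dagger$ under $\xi_\lambda\mapsto\tau^{-1}\xi_{i\lambda}$. This keeps the two lowest terms and produces a field as in Definition 2.1. ∎

## 4. The energy bounds the genus and the type

This section is devoted to the following result.

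**Theorem 4.1.** *Every Hamiltonian stationary Lagrangian immersed torus in $\mathbb CP^2$ satisfies*
$$E\ge\frac{\pi}{16}(g-2)(g+6),\qquad p\le\sqrt{\frac E\pi+1}+\frac32 .$$
*If it is minimal, then $\mathrm{Area}\ge2\pi\lfloor g^2/16\rfloor$.*

Only the periodicity of $u$ and $q$ will be used. We attach a determinant $W(z)$ to a line bundle on $X$. The energy bounds the vanishing order of $W$, and sections of the bundle force that order to be large.

Consider a line bundle
$$\mathcal G=\mathcal O_X\big(rD_0+(r-1)D_\infty+aP-Z\big),\qquad r,a\in\mathbb Z.$$
Here $Z=0$ if $X$ is irreducible. Otherwise $Z$ is an $\iota$-invariant effective divisor on $X_2\setminus X_1$ lying over $\mathbb C^*$.

**Proposition 4.2.** *Assume that $\chi(\mathcal G)=0$. If $X$ is reducible, assume also that $-1\le\deg\mathcal G|_{X_2}<\delta$. Then*
$$E\ge\pi\nu,\qquad \nu:=\sum_{t\in\mathbb Z}\big(h^0(\mathcal G(tP))-2t_+\big).$$

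The terms of this sum are nonnegative by Riemann–Roch, and only finitely many are nonzero.

### 4.1. The determinant

Fix a large even integer $c$. Put $\Delta=cD_0+(c-1)D_\infty$ and $\mathcal W_t(z)=H^0(\mathcal L_z(\Delta+tP))$. For $t\ge-c$ these spaces form smooth bundles of rank $6c+2t$, because $H^1$ vanishes. Both $\partial$ and $\bar\partial$ map $\mathcal W_t$ into $\mathcal W_{t+1}$. A basis of $\mathcal W_0$ is
$$\zeta^i\phi,\quad\zeta^i\phi_z,\quad\zeta^i\phi_{\bar z}\qquad(-c\le i\le c-1).\tag6$$

At $z=0$, choose a section $v$ of $\mathcal L_0((c-r)(D_0+D_\infty)-aP)$ that generates this sheaf at all points over $0$ and $\infty$ and satisfies $\iota v=v$. This is possible for large $c$, by Lemma 3.2(2) and because the real sections are Zariski dense. Multiplication by $v$ embeds $\mathcal G$ in $\mathcal L_0(\Delta)$, and it is an isomorphism over $0$ and $\infty$.

The quotient has length $6c-\chi(\mathcal G)=6c$ and is supported over $\mathbb C^*$. Let $L_1,\dots,L_{6c}$ be a basis of its dual. For a row $f$ at the point $z$, put $L_i(f)=L_i(fF(z,\cdot))$. These functionals commute with $\partial$ and $\bar\partial$.

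Their common kernel defines an $\iota$-invariant subsheaf $\mathcal G_z\subset\mathcal L_z(\Delta)$. The $\mathcal G_z$ form a continuous family of line bundles with $\mathcal G_0\cong\mathcal G$, so their degrees on the components of $X$ are constant. Define
$$W(z)=\det\big(L_i(f_j)(z)\big),$$
where $f_j$ runs through (6). Then $W(z)\neq0$ exactly when $H^0(\mathcal G_z)=0$. By Lemma 3.2(3) the holonomy acts on the quotient, so $W(z+\gamma)$ is a nonzero constant multiple of $W(z)$.

**Lemma 4.3.** *$W$ is not identically zero.*

*Proof.* Otherwise there is a smooth family of nonzero sections $f(z)$ of $\mathcal G_z$ on some open set. The sections supported on $X_2$ are those of a line bundle of degree $\deg\mathcal G|_{X_2}-\delta<0$. So $f$ does not vanish identically on $X_1$.

Shrink the open set so that the order of $f$ at $P_\infty$ is constant. The derivatives $\partial^if$ then give sections with a pole at $P_\infty$ of every positive order. Hence $h^0(\mathcal G_z(tP_\infty))>t$, that is, $h^1(\mathcal G_z(tP_\infty))>0$, for all $t\ge0$. But this $h^1$ vanishes for large $t$, because $P_\infty$ is ample on $X_1$ and $\deg\mathcal G|_{X_2}\ge-1$. ∎

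### 4.2. A differential inequality

**Lemma 4.4.** *Where $W\ne0$, we have $\partial\bar\partial\big(\log|W|-2cu\big)\ge-|q|^2$.*

*Proof.* Let $\mathrm{pr}$ be the projection of Laurent polynomial rows onto $\mathcal W_0$ along the common kernel of the $L_i$. For $f\in\mathcal W_0$, let $\alpha(f)$ be its coefficient of $\zeta^{c-1}\phi_z$ and $\alpha'(f)$ its coefficient of $\zeta^{-c}\phi_{\bar z}$. The antilinear map $\mathsf j=\zeta^{-1}\iota$ preserves $\mathcal W_0$, commutes with $\mathrm{pr}$, and satisfies $\alpha(\mathsf jf)=\overline{\alpha'(f)}$.

Put $e=\zeta^c\chi$ and $f=\mathrm{pr}\,e$. Then $\mathsf je=\zeta^{-c-1}\tilde\chi$. Taking the trace of $\mathrm{pr}\circ\partial$ in the basis (6) gives
$$\partial\log W=2c\,u_z+\alpha(f).$$
The $L_i$ annihilate $e-f$, and hence also $\bar\partial(e-f)$. By (5), $\bar\partial e=-q\zeta^{c-1}\tilde\chi$ lies in $\mathcal W_0$, and $\alpha(\bar\partial e)=-|q|^2$. By (4), $\bar\partial f=f_1-\alpha'(f)\,\mathsf je$, where $f_1\in\mathcal W_0$ and $\alpha(f_1)=\bar\partial\alpha(f)$. Applying $\alpha\circ\mathrm{pr}$ to $\bar\partial(e-f)$ we find
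$$\bar\partial\alpha(f)=|\alpha'(f)|^2-|q|^2.$$
The lemma follows by taking real parts. ∎

### 4.3. The vanishing order

**Lemma 4.5.** *All derivatives of $W$ of order less than $\nu$ vanish at $0$.*

*Proof.* We may assume that $H^0(\mathcal G(-cP))=0$. Up to a nonvanishing factor, $W$ can be computed in a local frame $(f_j)$ of $\mathcal W_0$ adapted to the filtration $\mathcal W_{-c}\subset\dots\subset\mathcal W_0$. Let $t_j\in[-c,0]$ be the level of $f_j$.

A derivative of order $N$ is a sum of determinants in which each $f_j$ is replaced by an element of $\mathcal W_{t_j+n_j}$, with $\sum n_j=N$. At $z=0$ the map $(L_i)$ has rank $\dim\mathcal W_t-h^0(\mathcal G(tP))$ on $\mathcal W_t$. So in a nonzero determinant at most this many $j$ satisfy $t_j+n_j\le t$. On the other hand, exactly $\dim\mathcal W_t-2t_+$ indices satisfy $t_j\le t$. Thus
$$\#\{j:\ t_j\le t<t_j+n_j\}\ge h^0(\mathcal G(tP))-2t_+ .$$
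Summing over $t\ge-c$ gives $N\ge\nu$. ∎

*Proof of Proposition 4.2.* Choose a smooth function $h$ on $\mathbb C$ with $h_{z\bar z}=|q|^2$. By Lemmas 4.3 and 4.4, $\log|W|-2cu+h$ is subharmonic: it is so off the zeros of $W$, and it equals $-\infty$ on them.

Since $\log|W|$ is periodic up to an affine function, the Riesz measure is periodic. By (3), its mass on the torus is $4\int|q|^2=2E$. By Lemma 4.5 it has an atom of mass at least $2\pi\nu$ at $0$. ∎

### 4.4. Choice of the line bundle

*Proof of Theorem 4.1.* We have $\chi(\mathcal G)=6r+2a-2-g-\deg Z$.

The first inequality is trivial for $g\le2$. For $g\ge4$, take an integer $r\geq1$ with $|r-(g+2)/8|\le\frac12$. Then $a_0:=g/2+1-3r\ge0$.

* If $X$ is irreducible, or if $2r\le\delta$, take $Z=0$ and $a=a_0$.
* Otherwise take $Z$ of the even degree $2r-\delta$, and $a=a_0+\frac12\deg Z$.

The hypotheses of Proposition 4.2 hold in both cases. In the second case, the kernel of the restriction of $\mathcal G(tP)$ to $X_1$ is $\mathcal O_{X_2}(-1)$. So all sections on $X_1$ extend to $X$.

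In either case the functions $\zeta^{-r},\dots,\zeta^{r-1}$ show that
$$h^0(\mathcal G(tP))\ge2r\quad(t\ge-a),\qquad h^0(\mathcal G((-a-i)P))\ge2(r-i)\quad(0<i<r).$$
Therefore
$$\nu\ge2r(a_0+1)+2r(r-1)=r(g+2-4r)\ge\frac{(g+2)^2}{16}-1 .$$
This is the first inequality. The second follows from it by Proposition 3.3.

If $b=0$, then $X$ is irreducible, $D_0=3P_0$ and $D_\infty=3P_\infty$. Take $r=0$ and $a=g/2+1$. The powers of $\zeta$ give $h^0(\mathcal G((i-a)P))\ge2\lfloor i/3\rfloor$. Hence $\nu\ge2\Sigma(a)$, where
$$\Sigma(a)=\sum_{i\ge0}\big(\lfloor i/3\rfloor-(i-a)_+\big)_+ .$$
We have $\Sigma(0)=0$ and
$$\Sigma(a+1)-\Sigma(a)=\#\{i>a:\lceil2i/3\rceil\le a\}=\lfloor a/2\rfloor.$$
So $\Sigma(a)=\lfloor(a-1)^2/4\rfloor=\lfloor g^2/16\rfloor$. ∎

**Corollary 4.6.** *The link of a special Lagrangian $T^2$-cone of spectral genus $2d$ has area at least $2\pi\lfloor d^2/4\rfloor$. Its Legendrian index and its stability index are at least $cd^2-C$, for absolute constants $c,C>0$.*

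*Proof.* The Hopf map sends the link locally isometrically to a minimal Lagrangian torus, which gives the area bound. The Legendrian index counts the Laplace eigenvalues in $(0,6)$. The stability index counts those in $[0,6]$, minus a bounded number [Has]. By Korevaar's theorem [K], $\lambda_j\cdot\mathrm{Area}\le Cj$ for every metric on a torus, with $C$ absolute. ∎

## 5. Tori of asymptotically least energy

We now show that Theorem 4.1 is asymptotically sharp. In this section $c,C>0$ denote absolute constants.

**Theorem 5.1.** *For every large integer $n$ there exist*

*(i) a non-minimal Hamiltonian stationary Lagrangian immersed torus with $E\le\pi n^2+Cn$;*

*(ii) a minimal Lagrangian immersed torus with $\mathrm{Area}\le2\pi n^2+Cn$.*

*Both have an irreducible spectral curve of geometric genus $4n$, and type at least $n/6-1$.*

We add $4n$ handles to the rational spectral curve of a homogeneous torus, and adjust their positions and sizes until the surface closes.

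### 5.1. The curves

Put $s=1/n$ in case (i) and $s=0$ in case (ii), and let
$$\zeta(k)=k\,\frac{k^2-s^2}{1-s^2k^2},\qquad H_1^0=\operatorname{Im}(k-1/k),\qquad H_2^0=\operatorname{Im}(k+1/k).$$
The fibre over $\zeta=1$ is $\{1,k_+,\bar k_+\}$, where $k_+=e^{i\vartheta_0}$ lies in the upper half-plane and $2\cos\vartheta_0=-1-s^2$.

Write $k=\varrho e^{i\vartheta}$ and $t=\varrho+1/\varrho$. A direct computation shows that $\zeta$ is real on the arc $\mathcal C$ of the first quadrant given by
$$\varrho\ge1,\qquad 4\sin^2\vartheta=3+2s^2-s^4-s^2t^2 .$$
Along $\mathcal C$ the function $m=2H_1^0/H_1^0(k_+)=t\sin\vartheta/\sin\vartheta_0$ starts from 2. In case (ii) it increases to infinity. In case (i) it increases to $(\frac{\sqrt3}2+o(1))n$ and then decreases to $0$.

Choose arcs $\mathcal C_1,\dots,\mathcal C_n\subset\mathcal C$ on which $m$ runs through $[m_j-\frac14,m_j+\frac14]$, with the following integers $m_j$.

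* In case (i): $3,\dots,\lceil n/2\rceil+2$ on the rising part, and $3,\dots,\lfloor n/2\rfloor+2$ on the falling part.
* In case (ii): $3,\dots,n+2$.

On $\mathcal C_j$ we have $|k|>2.3$, $\operatorname{Re}k>1$ and $\operatorname{Im}k>\frac32$. Both $\operatorname{Im}k$ and $H_2^0$ lie between $cm_j$ and $Cm_j$ there. Since $m$ is Lipschitz, two arcs on the same part are at distance at least $c|m_i-m_j|$. Arcs on different parts are at distance at least $cn$.

Let $S_j\subset\mathcal C$ be a slit of small diameter $\epsilon_j$ starting at a point $k_j\in\mathcal C_j$. Remove from the upper half-plane the $S_j$ and their images under the group generated by $k\mapsto-\bar k$ and $k\mapsto1/\bar k$. Call the resulting domain $\Omega$.

Let $X$ be the double of $\Omega$, with its second half placed in the lower half-plane. It has genus $4n$. Since $\zeta$ is real on $\partial\Omega$, it extends to a function of degree 3 on $X$. The involution $\sigma(k)=-k$ fixes only $P_0=0$ and $P_\infty=\infty$. The involution $\rho(k)=1/\bar k$ fixes the unit circle, which is $\zeta^{-1}(S^1)$ and separates $X$.

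### 5.2. The closing conditions

Let $H_1,H_2$ be the harmonic functions on $\Omega$ for which $H_i-H_i^0$ is bounded and the following hold.

* $H_1$ vanishes on $\mathbb R$, is constant on each slit, and has zero flux around each slit.
* $H_2$ vanishes on $\partial\Omega$.

Both are even under $k\mapsto-\bar k$. Under $\rho$, $H_1$ is even and $H_2$ is odd. Let $h_j=H_1|_{S_j}$. Let $B_j$ be the flux of $H_2$ out of $S_j$, and $B_0$ its flux across the unit arc from $1$ to $k_+$.

**Lemma 5.2.** *For large $n$ the slits can be chosen so that*
$$h_j=\tfrac12m_jH_1(k_+),\qquad B_j=B_0/n\qquad(1\le j\le n).\tag7$$
*Moreover, on the upper unit half-circle, $H_1=H_1^0+o(1)$ and $\partial_\varrho H_2=2\sin\vartheta+o(1)$.*

*Proof.* Let $k_j$ range over $\mathcal C_j$ and $\epsilon_j$ over $[\epsilon,e^{-\theta nm_j}]$. The small constant $\theta$ will be chosen first, then $n$, then $\epsilon$.

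The function $H_1-H_1^0$ has zero flux across every closed curve. So no regular level set of it can avoid $\partial\Omega$, and its range is covered by its ranges on the boundary components. This gives $|H_1-H_1^0|\le8ne^{-3\theta n}$. Hence $2h_j/H_1(k_+)-m_j$ has opposite signs at the two ends of $\mathcal C_j$.

Let $G$ be the Green function of $\{|k|>1,\ \operatorname{Im}k>0\}$. In this domain
$$H_2=H_2^0-\frac1{2\pi}\int G(\cdot,k')\,d\mu(k'),$$
where $\mu$ is a positive measure giving mass $B_j$ to $S_j$ and to its mirror image. Comparison with the half-plane and with a unit disc gives
$$G(k,k')\le\log\Big(1+\frac{2\operatorname{Im}k}{|k-k'|}\Big),\qquad G\ge\log(1/\epsilon_j)\ \text{ on }S_j\times S_j.$$
As $H_2=0$ on $S_j$, the second bound yields
$$B_j\le\frac{Cm_j}{\log(1/\epsilon_j)}\le\frac C{\theta n}.\tag8$$
Now use the first bound and the separation of the arcs. On $S_j$, the potential of all the other slits is at most $Cm_j\log n/(\theta n)$. On $|k|\le\frac32$, the whole potential is at most $C\log n/(\theta n)$. By reflection, the latter estimate gives the claim on $\partial_\varrho H_2$. Hence $B_0=3+o(1)$.

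The former estimate shows that the potential of $\mu|_{S_j}$ is at least $cm_j$ on $S_j$. Integrate this against the equilibrium measure of $S_j$, whose logarithmic capacity is at least $\epsilon_j/4$. We get
$$B_j\ge \frac{cm_j}{\log(Cm_j/\epsilon_j)}.$$
When $\epsilon_j=e^{-\theta nm_j}$ this is at least $c/(\theta n)$, which exceeds $B_0/n$ if $\theta$ is small. When $\epsilon_j=\epsilon$, (8) gives $B_j<B_0/n$ if $\epsilon$ is small.

All these quantities depend continuously on $(k_j,\epsilon_j)$. The Poincaré–Miranda theorem gives a solution of (7). ∎

Let $p_i$ be the Abelian integral on $X$ with $\operatorname{Im}p_i=H_i$ on $\Omega$ and $p_i=k+a_i/k+\cdots$ at $P_\infty$. Around a slit, the periods of $(dp_1,dp_2)$ are $(0,\pm B_j)$. Along the cycle that joins $\mathbb R$ to the slit in both halves, they are $(\pm2ih_j,0)$. Put
$$T_1=2\pi/H_1(k_+),\qquad T_2=2\pi n/B_0,\qquad\Gamma=T_1\mathbb Z+iT_2\mathbb Z .$$
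By (7), the functions $\mu_{T_1}=e^{T_1p_1}$ and $\mu_{iT_2}=e^{iT_2p_2}$ are single-valued on $X\setminus P$. Moreover $p_1(k_+)-p_1(1)=iH_1(k_+)$ and $p_2(k_+)-p_2(1)=-B_0$. So *each of them takes one and the same value at the three points over $\zeta=1$.*

### 5.3. The surface

Let $\mathcal S$ be the set of $\sigma$-invariant differentials $\Theta$ whose only poles are simple ones at $P_0$ and $P_\infty$, which have residue 1 at $P_0$, and for which $\Theta/i$ is real on the unit circle. Since $X/\sigma$ has genus $2n$, this is a real affine space of dimension $2n$.

The elements with $\Theta/i>0$ on the circle form an open subset. It is nonempty, as it contains the differential of harmonic measure. For such a $\Theta$, the group $\langle\sigma,\rho\rangle$ acts freely on the zeros. We can therefore write the zero divisor as $\mathcal D+\sigma\mathcal D$ with $\rho\mathcal D=\sigma\mathcal D$. We call such a divisor $\mathcal D$, of degree $4n$, *admissible*.

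Write $f^*=\overline{f\circ\rho}$. By Riemann–Roch, for each $z$ there is a nonzero function $\phi$, meromorphic on $X\setminus P$ with poles at most $\mathcal D$, such that $e^{-kz}\phi$ is holomorphic at $P_\infty$ and $e^{\bar z/k}\phi$ is holomorphic at $P_0$. Let $c_\infty$ and $c_0$ be the values of these two products at those points.

Integrating $\phi\phi^*\Theta$ over the circle gives $c_0\bar c_\infty>0$. So $\phi$ is unique up to scale, and in particular $h^0(\mathcal D)=1$. The residues of $\phi\,(\phi\circ\sigma)\Theta$ give $c_0^2=c_\infty^2$. We may thus normalize $c_0=c_\infty=1$. Write $\phi=e^{kz}(1+\phi_1/k+\cdots)$. Uniqueness gives
$$\phi^*=\phi\circ\sigma,\qquad\phi_{z\bar z}=-V\phi\ \text{ with }V=-\bar\partial\phi_1,\qquad\phi(z+\gamma)=\mu_\gamma\,\phi(z).$$

Put $b=-is^2$, $\nabla=\partial+ib\zeta$ and $\bar\nabla=\bar\partial+i\bar b/\zeta$. Define a pairing by the trace formula
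$$\zeta_*(f_1f_2^*\,\Theta)=(f_1,f_2)\,d\zeta/\zeta .$$
Its values are Laurent polynomials in $\zeta$. For $|\zeta|=1$ it is a positive definite Hermitian form in the values on the fibre. We have $\partial(f_1,f_2)=(\nabla f_1,f_2)+(f_1,\bar\nabla f_2)$, and likewise for $\bar\partial$.

Let $c_{ij}=(\nabla^i\phi,\bar\nabla^j\phi)$. This is the trace of $\nabla^i\phi\cdot(\nabla^j\phi\circ\sigma)\,\Theta$. Hence
$$c_{00}=1,\qquad c_{ij}(-\zeta)=c_{ji}(\zeta),\qquad\partial c_{ij}=c_{i+1,j}+c_{i,j+1}.$$
For $i+j\ge1$, $c_{ij}$ is a polynomial that vanishes at $0$ and has degree at most $i+j-1$. To see this, note first that $e^{\bar z/k}\nabla^i\phi$ vanishes at $P_0$ when $i\geq1$. If $s\ne0$, then $k+ib\zeta$ is bounded at $P_\infty$, so $\nabla$ raises pole orders only at $k=\pm1/s$. If $s=0$, the degree is at most $(i+j)/3$.

It follows that $c_{10}=c_{01}=0$. The even polynomial $c_{11}$ also vanishes. Then $c_{21}=-c_{12}$ is odd, so $c_{21}=Q(z)\zeta$. Differentiating $c_{10}=c_{01}=0$ and using the equation for $\phi$ gives
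$$(\nabla\phi,\nabla\phi)=(\bar\nabla\phi,\bar\nabla\phi)=V-|b|^2\ \ge0 .\tag9$$

Suppose that $V-|b|^2$ never vanishes, and call it $e^u$. For $|\zeta|=1$, take the values of $e^{i(\zeta bz+\bar b\bar z/\zeta)}\phi$ on the fibre, in orthonormal coordinates for the pairing. By the identities above they define a conformal Legendrian immersion into $S^5$. It satisfies (1) with data $(u,\zeta b,\zeta Qe^{-u})$, so $\phi$ solves (4) with $q=Qe^{-u}$.

For $\zeta=1$ the three multipliers agree by §5.2. We obtain a Hamiltonian stationary Lagrangian immersion $\mathbb C/\Gamma\to\mathbb CP^2$, which is minimal exactly when $s=0$.

### 5.4. Absence of branch points

**Lemma 5.3.** *For some admissible $\mathcal D$, $V>|b|^2$ everywhere.*

*Proof.* If (9) vanishes at $z_0$, then $\nabla\phi(z_0,\cdot)\equiv0$. This is impossible when $s=0$, since then $\nabla\phi\sim ke^{kz}$.

When $s\neq0$ it means $\phi_z=-s^2\zeta\phi$. The divisor $\mathcal D'=\mathcal D+(\phi(z_0,\cdot))$ then contains both points $\pm1/s$. The differential $\Theta'=\phi\phi^*\Theta$ lies in $\mathcal S$ and has zero divisor $\mathcal D'+\sigma\mathcal D'$. So it vanishes doubly at $\pm1/s$, and by reality also at $\pm s$.

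On $X/\sigma$ this is vanishing on a divisor $N$ of degree 4. That curve has genus $2n$ and carries the function $\zeta^2$ of degree 3, so it is not hyperelliptic. Clifford's theorem gives $h^0(N)\le2$, so $N$ imposes at least three conditions on holomorphic differentials.

The possible $\Theta'$ therefore lie in an affine subspace of $\mathcal S$ of dimension at most $2n-3$. Each of them allows finitely many $\mathcal D'$. The classes $[\mathcal D']$ thus lie in a semialgebraic subset of $\operatorname{Pic}X$ of dimension at most $2n-3$.

By Abel's theorem, $[\mathcal D']-[\mathcal D]$ is a real-linear function of $z_0$ that does not depend on $\mathcal D$. So the classes $[\mathcal D]$ that produce a branch point form a set of Hausdorff dimension at most $2n-1$. The admissible classes form a semialgebraic set of dimension $2n$, because $h^0(\mathcal D)=1$ and $\mathcal D$ determines $\Theta$. ∎

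### 5.5. Energy, genus and type

*Proof of Theorem 5.1.* The multipliers show that $\phi_1-a_1x-ia_2y$ is periodic. Hence $V_0=\frac12(a_2-a_1)$, and $E=(a_2-a_1)T_1T_2$ by (3). Green's formula for $H_1$ and $H_2$ on $\Omega\cap\{|k|>1\}$ gives
$$\pi(a_2-a_1)=2\sum_jh_jB_j+\int_0^\pi H_1\,\partial_\varrho H_2\,d\vartheta,$$
where the last integral is over the unit half-circle and is $O(1)$. We have $T_1h_j=\pi m_j$, $T_2B_j=2\pi$ and $T_1T_2=O(n)$. Therefore
$$E=4\pi\sum_jm_j+O(n).$$
This is $\pi n^2+O(n)$ in case (i) and $2\pi n^2+O(n)$ in case (ii).

Let $f$ be a meromorphic function on $X$ with poles only over $0$ and $\infty$. Expand $f\phi$ in the orthogonal basis $\phi,\nabla\phi,\bar\nabla\phi$. The coefficients are Laurent polynomials, so multiplication by $f$ is a polynomial Killing field. By Lemma 3.1, $X$ is the normalization of the spectral curve.

Finally, a field as in Definition 2.1 is non-scalar. Its eigenvalue is a function on $X$ of degree at most $6(2p+1)$, which together with $\zeta$ generates the function field. Castelnuovo's inequality gives $4n\le2(12p+5)$, and so $p\ge n/6-1$. ∎
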